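\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\K{\mathcal{K}}
\def\RU{\mathfrak{R}}
\def\RC{\mathfrak{R}^{\rm C}}
\def\RH{\hat{\mathfrak{R}}}
\def\RF{\mathfrak{F}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{The Availability Region of Energy Harvesting Heterogeneous Cellular Networks under Coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $K$-tier heterogeneous cellular network (HetNet) of self-powered base stations (BSs), the availability $\rho_k$ is the fraction of time for which a tier-$k$ BS is ON. Dhillon et al.\ characterized the availabilities reachable by uncoordinated strategies and left the coordinated case open. In their load model, we determine the availability region of all strategies that do not use BS positions, for every $K$ and all battery capacities $N_k$, by an exact dual formula. We then prove an explicit limit for each tier. If the ratio $r_k$ of its harvesting rate to its utilization rate is at least one, the uncoordinated limit holds under any coordination. Otherwise $\rho_k\le \frac{N_k}{N_k+1}\sqrt{r_k}$. We give a necessary and sufficient condition for these $K$ inequalities to describe the region exactly. For $K\ge2$, coordination enlarges the region if and only if some tier harvests less than $1+1/N_k$ times the total demand. Finally, the region is always within a factor $(1-1/N)^2$ of its large-battery limit, where $N=\min_kN_k$, and this factor is best possible.
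\end{abstract}

\section{Introduction}
A BS that lives on harvested energy must sometimes be switched OFF, and its users then drain the batteries of the BSs that stay ON. The tiers of a self-powered HetNet are therefore coupled. Dhillon, Li, Nuggehalli, Pi and Andrews~\cite{Dhi} described this coupling by the {\em availability region}, the set of achievable vectors $(\rho_1,\ldots,\rho_K)$. Their main theorem gives the region for uncoordinated strategies, and they list coordinated strategies as an open direction. There is good reason to expect a gain. A BS spends energy most slowly when many others are ON, so BSs that can afford only part-time operation should operate together. However, someone must serve the users in the remaining time, and finite batteries overflow while they wait. This paper determines how these effects balance.

\subsection{Related Work}
Three lines of work are relevant. The first continues the study of self-powered networks in~\cite{Dhi}. It includes battery-aware cell association~\cite{Par}, cooperative transmission~\cite{Khan} and online ON/OFF scheduling~\cite{Lee}. These papers address other controls or other metrics. To our knowledge, \cite[Theorems 3 and 4]{Dhi} remain the strongest results on the availability region.

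The second is long-run average control. The description of achievable averages by occupation measures, and its dual, are standard~\cite{GR,GQ}, and Theorem~\ref{thm:exact} is an application of that method. Testing a steady optimum with a sinusoid, as in Section~\ref{sec:osc}, is also classical~\cite{BFG}. Theorem~\ref{thm:limit} is in the spirit of Ross's conjectures that fluctuating rates harm a queue~\cite{Ross}, although here the fluctuations sometimes help.

The third is assortment planning. The way in which ON BSs share the load is a multinomial logit rule. Nested offer sets are a known device for that rule~\cite{Top,GRS,Bar}, and we borrow it for the large-battery schedule in Theorem~\ref{thm:large}.

\subsection{Contributions}
{\em Availability region under coordination.} We remove the hypothesis of no coordination from the main theorem of~\cite{Dhi}. Theorem~\ref{thm:exact} characterizes the resulting region for all parameters and shows that periodic schedules suffice.

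{\em Fundamental limit and closed form.} Theorem~\ref{thm:limit} bounds each availability under an arbitrary strategy. Theorem~\ref{thm:closed} states exactly when these bounds are the whole region, and, for $K\ge2$, exactly when coordination is useless. For two tiers, the closed form holds whenever every tier harvests at least as fast as it spends under the best uncoordinated strategy.

{\em Large batteries.} Theorem~\ref{thm:large} identifies the limiting region, gives its largest point explicitly, and finds the optimal constant for the loss due to finite storage.

We do not obtain a finite-battery closed form for all parameters. Section~\ref{sec:osc} exhibits an obstacle: outside the range of Theorem~\ref{thm:closed}, making the battery levels oscillate can beat every form of time sharing between steady battery distributions.

\section{System Model}

\begin{table}
\centering
\caption{Notation Summary}
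\begin{tabular}{|c|l|}
\hline
$\lambda_k,\ \mu_k,\ N_k$ & Density, harvesting rate and battery capacity of tier $k$\\ \hline
$D;\ c_k$ & Energy demand per unit area; association weight of tier $k$\\ \hline
$e_k;\ g_k;\ \gamma$ & $\lambda_k\mu_k/D$;\quad $e_k/c_k$;\quad $\sum_ke_k$\\ \hline
$S(\rho);\ r_k(\rho)$ & $\sum_jc_j\rho_j$;\quad $g_kS(\rho)$\\ \hline
$f_k;\ \ell_k;\ \kappa_k$ & Birth-death availability;\quad $f_k(r)/r$;\quad $N_k/(N_k+1)$\\ \hline
$\RU;\ \RC;\ \RH;\ \RF$ & Uncoordinated region; coordinated region; outer bound; large-battery region\\ \hline
\end{tabular}
\end{table}

\subsection{System Setup and Key Assumptions}
We use the model of~\cite{Dhi}. The BSs of tier $k\in\K=\{1,\ldots,K\}$ form a Poisson point process of density $\lambda_k$. Each harvests energy units at Poisson rate $\mu_k$, whether ON or OFF, and stores at most $N_k\ge1$ of them. A BS needs at least one unit to be ON. Users attach to the strongest ON BS. The network is interference limited, so the demand $D=\mathtt{P_c}\lambda_u$ (coverage probability times user density) does not depend on the densities of the ON BSs.

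Let $w_k=P_k^{2/\alpha}\,\mathbb{E}[\mathcal{X}_k^{2/\alpha}]$, where $P_k$ is the transmit power, $\mathcal{X}_k$ the shadowing gain and $\alpha$ the path loss exponent. Put
\[
c_k=\lambda_kw_k,\qquad e_k=\frac{\lambda_k\mu_k}{D},\qquad g_k=\frac{e_k}{c_k},\qquad S(U)=\sum_jc_jU_j .
\]
Suppose that a fraction $U_j$ of each tier $j$ is ON, chosen without regard to position. By~\cite[Corollary 1]{Dhi}, an ON BS of tier $k$ spends energy at mean rate $\nu_k=Dw_k/S(U)$. As in~\cite{Dhi}, every ON BS is charged at this mean rate. The ratio of harvesting to utilization is
\[
r_k(U)=\mu_k/\nu_k=g_kS(U).
\]
We assume throughout the over-provisioning condition $\gamma=\sum_ke_k>1$ of~\cite{Dhi}. We will often use the identity
\begin{equation}\label{eq:shares}
\sum_k\frac{e_k\rho_k}{r_k(\rho)}=1\qquad(\rho\ge0,\ \rho\ne0).
\end{equation}

\subsection{Operational Strategies}
Let $x_{k,n}$ be the fraction of tier $k$ holding $n$ units, $0\le n\le N_k$. We call $x$ the {\em profile} and identify it with its tails $T_{k,n}=\sum_{m\ge n}x_{k,m}$, $1\le n\le N_k$. Let $u_{k,n}$ be the fraction that holds $n\ge1$ units and is ON, and let $U_k=\sum_nu_{k,n}$.

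\begin{definition}[Strategy and availability region]
A strategy is an absolutely continuous profile $x(t)$, $t\ge0$, with any initial value, together with a measurable $u(t)$, such that almost everywhere $0\le u_{k,n}\le x_{k,n}$, $S(U)>0$ and
\begin{equation}\label{eq:ode}
\dot T_{k,n}=\mu_k\Big(x_{k,n-1}-\frac{u_{k,n}}{r_k(U)}\Big),\qquad 1\le n\le N_k .
\end{equation}
Its availability vectors are the limit points of $L^{-1}\int_0^LU(t)\,dt$ as $L\to\infty$. The coordinated availability region $\RC$ is the closure of the set of all availability vectors.
\end{definition}

Equation~\eqref{eq:ode} is the flow balance of the birth-death process in~\cite{Dhi}. It holds however the ON BSs are selected: by thresholds, by timers, or by a central controller that knows the history of every battery. Only the use of positions is excluded, because the formula for $\nu_k$ would then fail.

\subsection{The Uncoordinated Region}
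Write $H_N(r)=1+r+\cdots+r^N$ and
\[
f_k(r)=1-\frac1{H_{N_k}(r)},\qquad
\ell_k(r)=\frac{f_k(r)}r=\frac{H_{N_k-1}(r)}{H_{N_k}(r)}=1-\frac1{H_{N_k}(1/r)},\qquad
\kappa_k=f_k(1)=\frac{N_k}{N_k+1}.
\]
Then $f_k$ is increasing, and $\ell_k$ decreases strictly from $1$ to $0$. Moreover,
\begin{equation}\label{eq:mono}
f_k(r)/\sqrt r\ \text{ is strictly increasing on }(0,1].
\end{equation}
Indeed, at $r=e^{-2t}$ it equals $\sinh(N_kt)/\sinh((N_k+1)t)$, which decreases in $t>0$ because $t\coth t$ increases.

In this notation, the region of~\cite[Theorem 4]{Dhi} is
\[
\RU=\{\rho\ge0:\ \rho_k\le f_k(r_k(\rho))\ \ \forall k\}.
\]
Its largest point is $\rho_k^{\max}=f_k(g_kS^*)$, where $S^*$ is the unique root of $\sum_ke_k\ell_k(g_kS^*)=1$. This point is attained by keeping every nonempty BS ON. The strategies of~\cite{Dhi} are in equilibrium, so they keep $S(U(t))$ constant. The next lemma shows that any gain must come from letting it fluctuate.

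\begin{lemma}[Steady strategies]
If $S(U(t))$ is constant, then every availability vector lies in $\RU$.
\end{lemma}
\begin{proof}
Fix a tier, drop its index and put $r=r_k(\rho)$. Denote limiting time averages, along a common subsequence, by bars. By~\eqref{eq:ode}, $r\bar x_{n-1}=\bar u_n\le\bar x_n$. Hence $1\le\bar x_NH_N(1/r)$, and $\rho_k=r(1-\bar x_N)\le r\ell_k(r)=f_k(r)$.
\end{proof}

\section{Availability Analysis}

\subsection{Exact Characterization}
It is convenient to describe $u$ by the total weight $s=S(U)$ and the load shares $p_{k,n}=c_ku_{k,n}/s$. The dynamics depend only on the shares.

\begin{definition}[Balanced measure]
A configuration is a triple $z=(x,p,s)$, where $x$ is a profile, $p=(p_{k,n})_{n\ge1}$ is a probability vector, $s\ge0$, and $u_{k,n}:=sp_{k,n}/c_k\le x_{k,n}$. Put
\[
U_k(z)=\sum_nu_{k,n},\qquad F_{k,n}(z)=\mu_k\big(x_{k,n-1}-p_{k,n}/e_k\big).
\]
A probability measure $\pi$ on the compact set of configurations is balanced if $\av{\nabla V(T)\cdot F}=0$ for every polynomial $V$. Here $\av{\cdot}$ denotes integration against $\pi$.
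\end{definition}

Equation~\eqref{eq:ode} reads $\dot T=F$. Configurations with $s=0$ are limits in which a very sparse set of BSs carries the load. By approximation, the balance condition extends to all $C^1$ functions $V$. Writing $p_k=\sum_np_{k,n}$, it gives in particular
\begin{equation}\label{eq:conserve}
\av{p_k}=e_k\big(1-\av{x_{k,N_k}}\big).
\end{equation}
One balanced measure is the point mass at $(x^\circ,p^\circ,0)$, where
\begin{equation}\label{eq:interior}
p^\circ_{k,n}=\frac{e_k}{\gamma N_k},\qquad x^\circ_{k,n}=\frac1{\gamma N_k}\ \ (n<N_k),\qquad x^\circ_{k,N_k}=1-\frac1\gamma .
\end{equation}
All entries of $x^\circ$ are positive.

\begin{theorem}[Availability region]\label{thm:exact}
For all $K$ and all battery capacities, the following are equivalent.
\begin{enumerate}
\item $\rho\in\RC$.
\item $b\cdot\rho\le\max_z\,[\,b\cdot U(z)+\nabla V(T)\cdot F(z)\,]$ for every $b\in\mathbb{R}^K$ and every polynomial $V$.
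\item $\rho=\av{U}$ for some balanced measure.
\item $\rho$ is a limit of availability vectors of periodic strategies with piecewise constant $u$.
\end{enumerate}
In particular, $\RC$ is convex.
\end{theorem}
\begin{proof}
Along a strategy, $\nabla V\cdot F$ is the derivative of a bounded function and has time average zero. Since 2) is a closed condition, 1) implies 2).

The vectors in 3) form a nonempty compact convex set. Its support function at $b$ is $\max_\pi\inf_V\av{b\cdot U+\nabla V\cdot F}$, where $\pi$ ranges over all probability measures on configurations. The expression is continuous and affine in each of $\pi$ and $V$, and the set of measures is convex and weakly compact. The minimax theorem~\cite{Sion} therefore allows the two operations to be exchanged. So 2) implies 3).

Appendix~\ref{app:periodic} shows that 3) implies 4), and 4) implies 1) by definition.
\end{proof}

The rest of this section evaluates this region.

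\subsection{A Fundamental Limit for any Strategy}
Define
\[
\hat f_k(r)=\begin{cases}\kappa_k\sqrt r,&r\le1,\\ f_k(r),&r\ge1,\end{cases}
\qquad\quad
\RH=\{\rho\ge0:\ \rho_k\le\hat f_k(r_k(\rho))\ \ \forall k\}.
\]
The proof that $\RC\subseteq\RH$ uses one family of test functions. Fix a tier and drop its index. For $q\ge1$, put $\epsilon=1-q^{-(N+1)}$ and
\[
\phi(t)=\frac t{1-\epsilon t},\qquad
\Psi(U)=\frac{N(1-\epsilon U)^{-1/N}-N-\epsilon U}{\epsilon^2}.
\]
For $q=1$ we take the limit, $\Psi(U)=U^2/(2\kappa)$. For $q>1$, the binomial series shows that $\Psi$ is a power series in $U^2,U^3,\ldots$ with positive coefficients.

\begin{lemma}[Spending and harvesting]\label{lem:key}
For every profile $x$ and every $u$ with $0\le u_n\le x_n$,
\begin{align}
\sum_{n=1}^N\phi(T_n)u_n&\ge\Psi(U),\label{eq:spend}\\
\sum_{n=1}^N\phi(T_n)x_{n-1}&\le\Psi(f(q))/q.\label{eq:harvest}
\end{align}
Equality in~\eqref{eq:harvest} forces $x_n=q^n/H_N(q)$ for all $n$. If $q=1$ and $U>0$, equality in~\eqref{eq:spend} forces $U=T_1$.
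\end{lemma}
\begin{proof}
See Appendix~\ref{app:key}.
\end{proof}

\begin{theorem}[Fundamental limit]\label{thm:limit}
$\RC\subseteq\RH$. Moreover, let $\rho=\av U\ne0$ for a balanced measure $\pi$, and suppose that $\rho_k=\hat f_k(r_k)$, where $r_k=r_k(\rho)$. Then
\begin{equation}\label{eq:equality}
\av{p_k}=e_k\ell_k(\max\{1,r_k\}),\qquad \pi(s>0)=\min\{1,\sqrt{r_k}\}.
\end{equation}
\end{theorem}
\begin{proof}
Let $\rho=\av U\ne0$. Fix tier $k$, drop its index from $x,u,p,T$ and $U$, and take $q=\max\{1,r_k\}$. Put $R=g_ks$, so that $\av R=r_k$, and $p_n/e_k=u_n/R$ when $s>0$. Apply the balance condition to $V=\sum_n\int_0^{T_n}\phi$. With Lemma~\ref{lem:key}, it gives
\begin{equation}\label{eq:chain}
\av{\frac{\Psi(U)}R}\le\av{\sum_n\phi(T_n)\frac{p_n}{e_k}}=\av{\sum_n\phi(T_n)x_{n-1}}\le\frac{\Psi(f_k(q))}q,
\end{equation}
where ratios with $R=0$, and hence $U=0$, are read as zero. For every $i\ge2$, the Cauchy--Schwarz and Jensen inequalities give
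\begin{equation}\label{eq:cs}
\av R\av{U^i/R}\ge\av{U^{i/2}}^2\ge\rho_k^i .
\end{equation}
Summing with the coefficients of $\Psi$, we obtain
\[
\Psi(\rho_k)\le\frac{r_k}q\,\Psi(f_k(q)).
\]
If $r_k>1$, this says $\rho_k\le f_k(r_k)$. If $r_k\le1$, it says $\rho_k^2\le\kappa_k^2r_k$.

Now suppose that $\rho_k=\hat f_k(r_k)$. Then every inequality used is an equality. By Lemma~\ref{lem:key}, $x_n=q^n/H_N(q)$ almost surely, and~\eqref{eq:conserve} gives the first claim in~\eqref{eq:equality}. If $r_k>1$, equality in~\eqref{eq:cs} for $i=4$ makes $U$ a positive constant, so $s>0$ almost surely. If $r_k\le1$, equality for $i=2$ makes $U$ a positive multiple of $s$. On $\{s>0\}$, Lemma~\ref{lem:key} then gives $U=T_1=\kappa_k$. Hence $\pi(s>0)=\rho_k/\kappa_k=\sqrt{r_k}$.
\end{proof}

\subsection{Availability Region in Closed Form}
For achievability, the network cycles quickly through several sets of ON BSs. In the time left over, a sparse set of fully charged BSs carries the load.

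\begin{definition}[Schedule]
A schedule is a finite list of vectors $U^i\in[0,1]^K\setminus\{0\}$ with durations $\tau_i>0$, $\sum_i\tau_i\le1$. Its availability is $\sum_i\tau_iU^i$. The load of tier $k$ is $y_k=\sum_i\tau_ic_kU^i_k/S(U^i)$.
\end{definition}

\begin{lemma}[Duty cycling]\label{lem:duty}
The availability of a schedule lies in $\RC$ if there are $a_k\ge0$ and $q_k>0$ such that
\[
U_k^i\le a_k\le f_k(q_k),\qquad y_k\le e_ka_k/q_k\qquad\text{for all }i,k,
\]
and the numbers $\sigma_k=e_k\min\{1,(1-a_k)H_{N_k-1}(q_k)\}$ satisfy $\sum_k\sigma_k\ge1$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:duty}.
\end{proof}

\begin{cor}[Common duty cycle]\label{cor:duty}
Let $\rho\ge0$, $\rho\ne0$, $\tau\in(0,1]$ and $q_k=r_k(\rho)/\tau^2$. If $\rho_k\le\tau f_k(q_k)$ for all $k$ and $\sum_ke_k\ell_k(q_k)\ge1$, then $\rho\in\RC$. In particular, $\RU\subseteq\RC$.
\end{cor}
\begin{proof}
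Use the single vector $\rho/\tau$ for duration $\tau$, with $a_k=f_k(q_k)$. Then $y_k=\tau e_k\rho_k/r_k(\rho)\le e_ka_k/q_k$ and $\sigma_k=e_k\ell_k(q_k)$. For $\rho\in\RU\setminus\{0\}$ and $\tau=1$, the condition on the sum follows from~\eqref{eq:shares}. The origin lies in $\RC$ by~\eqref{eq:interior}.
\end{proof}

One condition, applied to different groups of tiers, now decides the shape of the region.

\begin{definition}[Self-sufficiency]
A nonempty set $B\subseteq\K$ is self-sufficient if
\[
\sum_{k\in B}e_k\,\ell_k\Big(\frac{g_k}{\min_{j\in B}g_j}\Big)\ge1 .
\]
\end{definition}

This means that the tiers in $B$ could serve all users alone, with every nonempty BS ON, and each would harvest at least as fast as it spends. Thus $\{k\}$ is self-sufficient if and only if $\lambda_k\mu_k\ge(1+1/N_k)D$. The set $\K$ is self-sufficient if and only if $g_kS^*\ge1$, that is, $\rho_k^{\max}\ge\kappa_k$, for all $k$. Since $\ell_k$ is decreasing, a self-sufficient set $B$ satisfies
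\begin{equation}\label{eq:ss}
\sum_{k\in B}e_k\ell_k(g_ks)\ge1\qquad\text{whenever }s>0\text{ and }\min_{k\in B}g_ks\le1 .
\end{equation}

\begin{theorem}[Closed form and the value of coordination]\label{thm:closed}
\
\begin{enumerate}
\item $\RC=\RH$ if and only if $\K$, and every pair $\{j,k\}$ with $g_j\ne g_k$, is self-sufficient.
\item For $K\ge2$, $\RC=\RU$ if and only if every single tier is self-sufficient.
\item If $\K$ is self-sufficient, then $\rho\le\rho^{\max}$ for every $\rho\in\RC$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $Y_B(s)=\sum_{k\in B}e_k\hat f_k(g_ks)/(g_ks)$. This function is continuous and decreases strictly from $\infty$ to $0$. The set $B$ is self-sufficient exactly when $Y_B(1/\min_{k\in B}g_k)\ge1$.

{\em Part 1, sufficiency.} By Theorem~\ref{thm:limit} and Corollary~\ref{cor:duty}, it is enough to consider $\rho\in\RH\setminus\RU$. Write $r_k=r_k(\rho)$ and choose $j$ with $\rho_j>f_j(r_j)$. Necessarily $r_j<1$. Let $\tau$ be the largest number in $[\sqrt{r_j},1]$ such that
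\[
\rho_i\le\tau f_i(r_i/\tau^2)\qquad\text{for all }i\text{ with }g_i=g_j .
\]
The value $\sqrt{r_j}$ qualifies because $\rho\in\RH$, and the value $1$ does not. By continuity, equality holds for some such $i$. With $q_k=r_k/\tau^2$, this reads $\tau e_i\rho_i/r_i=e_i\ell_i(q_i)$, and we have $q_i\le1$.

Now let $g_k\ne g_j$. Use~\eqref{eq:shares}, and then~\eqref{eq:ss} for the pair $\{i,k\}$ at $s=S(\rho)/\tau^2$:
\[
\frac{\tau e_k\rho_k}{r_k}\le\tau-e_i\ell_i(q_i)\le e_k\ell_k(q_k).
\]
This is the inequality $\rho_k\le\tau f_k(q_k)$. Finally, \eqref{eq:ss} for $\K$ gives $\sum_ke_k\ell_k(q_k)\ge1$. So $\rho\in\RC$ by Corollary~\ref{cor:duty}.

{\em Part 1, necessity.} Suppose that one of the listed sets $B$ is not self-sufficient. The root $s_0$ of $Y_B=1$ then has $\min_{k\in B}g_ks_0<1$. Put $\rho_k=\hat f_k(g_ks_0)$ for $k\in B$ and $\rho_k=0$ otherwise. Then $S(\rho)=s_0Y_B(s_0)=s_0$. Hence $\rho\in\RH$, with equality in the constraint of every tier of $B$.

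Suppose that $\rho=\av U$ for a balanced measure. If $B=\{j,k\}$ with $g_j<g_k$, then $r_j<\min\{1,r_k\}$, and~\eqref{eq:equality} gives two different values for $\pi(s>0)$. If $B=\K$, then~\eqref{eq:equality} gives
\[
1=\sum_k\av{p_k}=\sum_ke_k\ell_k(\max\{1,r_k\})<Y_\K(s_0)=1,
\]
because $\kappa_k<\kappa_k/\sqrt{r_k}$ when $r_k<1$. Both cases are impossible, so $\rho\notin\RC$.

{\em Part 2.} Suppose that $e_k\kappa_k\ge1$ for all $k$, and let $\rho\in\RC\setminus\{0\}$. If $r_k\ge1$, Theorem~\ref{thm:limit} gives $\rho_k\le f_k(r_k)$. If $r_k<1$, then~\eqref{eq:shares} gives $\rho_k\le r_k/e_k\le\kappa_kr_k\le f_k(r_k)$. So $\rho\in\RU$.

Conversely, suppose that $e_k\kappa_k<1$, and consider the $k$th coordinate axis. For $r>0$, run tier $k$ alone, with ON fraction $f_k(r)$, for duration $\tau=e_k\ell_k(r)$. Take $a_k=f_k(r)$, $q_k=r$, and $a_j=0$, $q_j=1$ for $j\ne k$. Lemma~\ref{lem:duty} shows that the point $\rho_k=e_kf_k(r)^2/r$ of the axis lies in $\RC$, provided that
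\begin{equation}\label{eq:axis}
1-\sum_{j\ne k}e_j\le e_k\ell_k(r)\le1 .
\end{equation}
In contrast, a point $t>0$ of the axis lies in $\RU$ only if $e_k\ell_k(e_kt)\ge1$.

If $e_k\le1$, there is no such $t$, while~\eqref{eq:axis} holds for small $r$ because $\gamma>1$. If $e_k>1$, let $e_k\ell_k(r_0)=1$, so that $r_0<1$. The largest admissible $t$ is $r_0/e_k=e_kf_k(r_0)^2/r_0$. Any $r$ slightly above $r_0$ satisfies~\eqref{eq:axis}, since $K\ge2$, and gives a larger value by~\eqref{eq:mono}.

{\em Part 3.} Here $g_kS^*\ge1$ for all $k$, so $Y_\K(S^*)=1$. For $\rho\in\RC\setminus\{0\}$, Theorem~\ref{thm:limit} and~\eqref{eq:shares} give $Y_\K(S(\rho))\ge1$. Hence $S(\rho)\le S^*$, and $\rho_k\le\hat f_k(g_kS^*)=\rho_k^{\max}$.
\end{proof}

\begin{remark}[Special cases]
If $K\le2$, or if all tiers have the same $\mu_k/w_k$, the condition in part 1 is simply $\rho_k^{\max}\ge N_k/(N_k+1)$ for all $k$. For arbitrary parameters, $\RC$ and $\RU$ coincide on the half-space $\{\min_kr_k(\rho)\ge1\}$, since $\RU\subseteq\RC\subseteq\RH$.
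\end{remark}

\subsection{Large Batteries}
Let $\RF$ be the set of availabilities of schedules with $y_k\le e_k$ for all $k$. It does not depend on the battery capacities.

\begin{theorem}[Large batteries]\label{thm:large}
Let $N=\min_kN_k$.
\begin{enumerate}
\item $(1-1/N)^2\,\RF\subseteq\RC\subseteq\RF$. For no $N$ can the factor be replaced by a larger constant valid for all networks.
\item $\RF$ has a largest point, namely
\[
\rho_k^\infty=\min\Big\{1,\ \sum_jc_j\min(g_j,g_k)\Big\}.
\]
\item For $K=2$,
\[
\RF=\{\rho\in[0,1]^2:\ \rho_k^2\le r_k(\rho),\ \ \rho_k\le g_k(c_1+c_2),\ \ k=1,2\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
{\em Part 1.} For a balanced measure, Carath\'eodory's theorem writes the mean of $(U,p_1,\ldots,p_K)$ as a finite convex combination of its values. Discard the terms with $s=0$. What remains is a schedule with availability $\av U$, and $y_k\le e_k$ by~\eqref{eq:conserve}. So $\RC\subseteq\RF$.

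Let $\beta=1-1/N$; the inner inclusion is trivial if $\beta=0$. Given a schedule with $y_k\le e_k$, multiply its vectors and its durations by $\beta$. The loads become at most $\beta e_k$. Lemma~\ref{lem:duty} applies with $a_k=\beta$ and $q_k=1$, because $\beta\le\kappa_k$ and $\sigma_k=e_k$.

For optimality, take $K=1$, so that $\RF=[0,1]$. By~\eqref{eq:conserve}, $\av{x_N}=1-1/\gamma$. If $N=1$, then $\rho\le1-1/\gamma$, which tends to $0$ as $\gamma\downarrow1$. Let $N\ge2$. When $s>0$ we have $p_n=u_n/U$ and $\sum_{n<N}u_n^2\ge(U-u_N)^2/(N-1)$. Therefore
\[
2\sum_nT_np_n\ge U+\frac1U\sum_nu_n^2\ge\frac{NU-2x_N}{N-1}.
\]
The inequality between the outer terms also holds when $s=0$. Furthermore,
\[
2\sum_nT_nx_{n-1}=1-\sum_nx_n^2\le1-(1-x_N)^2/N .
\]
The equality in~\eqref{eq:chain}, with $\phi(t)=t$, and Jensen's inequality now give
\[
\frac{N\rho-2(1-1/\gamma)}{N-1}\le\gamma-\frac1{\gamma N}.
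\]
As $\gamma\downarrow1$, this bound on $\rho$ tends to $(1-1/N)^2$.

{\em Part 2.} For a vector $U$ of a schedule, put $v_j=U_j/S(U)$. Since $v_jU_k=v_kU_j$,
\[
U_k=\sum_jc_jv_jU_k\le\sum_jc_j\min(v_j,v_k).
\]
Sum over the schedule and use $\sum_i\tau_iv_j^i=y_j/c_j\le g_j$. This gives $\rho\le\rho^\infty$.

For the converse, choose $t$ with $\sum_jc_j\min(g_j,t)=1$; it exists because $\gamma>1$. For $\xi\in(0,t)$, turn the tiers in $A_\xi=\{j:g_j>\xi\}$ fully ON and the others OFF, for duration $\sum_{j\in A_\xi}c_j\,d\xi$. Only finitely many sets occur, and the total duration is $1$. Tier $k$ has load $c_k\min(g_k,t)\le e_k$ and availability $\sum_jc_j\min(g_j,g_k,t)=\rho_k^\infty$.

{\em Part 3.} By Cauchy--Schwarz, $\rho_k^2\le S(\rho)\sum_i\tau_i(U_k^i)^2/S(U^i)\le S(\rho)y_k/c_k$. Also $c_k\rho_k\le(c_1+c_2)y_k$. This proves that the inequalities are necessary.

Conversely, assume them, with $\rho_1\ge\rho_2>0$; the case $\rho_2=0$ is immediate. Turn tier 1 fully ON for duration $\rho_1$. During a part $\tau\in[\rho_2,\rho_1]$ of that time, turn ON a fraction $\rho_2/\tau$ of tier 2. Then $y_1+y_2=\rho_1$. At $\tau=\rho_2$ we have $y_2=c_2\rho_2/(c_1+c_2)\le e_2$. At $\tau=\rho_1$ we have $y_1=c_1\rho_1^2/S(\rho)\le e_1$. So either $\tau=\rho_1$ works, or some $\tau$ gives $y_2=e_2$, and then $y_1\le1-e_2<e_1$.
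\end{proof}

\section{Numerical Results and Discussion}

\subsection{Effect of Coordination on the Availability Region}
Consider the two-tier setup of~\cite[Section IV-A]{Dhi}: $\alpha=4$, $\gamma=1.1$, $P=(1,0.1)$, $\mu=(10,3)$, $\lambda_2=10\lambda_1$, equal shadowing, and $N_1=N_2=N$. Here $e=(0.275,0.825)$ and $g_1/g_2=\sqrt{10}/3$. The sum defining the self-sufficiency of $\K$ increases with $N$. It is $0.993$ at $N=10$ and $1.001$ at $N=11$. Thus $\RC=\RH$ exactly when $N\ge11$. The region $\RU$ meets the axes only at the origin, whereas $\RC$ then meets them up to $\kappa_k^2e_k$. For $N=20$, these intercepts are $0.249$ and $0.748$.

\subsection{Effect of Coordination on the Maximum Availability}
If $\K$ is not self-sufficient, even $\rho^{\max}$ can be beaten. Take $c=(9,1)$ and $e=(0.5,0.6)$. In $\RU$, the inequality $\rho_1\le r_1(\rho)$ forces $\rho_1\le1/9$ for all battery capacities. However, $\rho^\infty=(5/9,1)$. With $N_1=N_2=20$, Theorem~\ref{thm:large} therefore gives a point of $\RC$ with $\rho_1>0.50$ and $\rho_2>0.90$.

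The gain can be an arbitrarily large factor even for one tier. As $\gamma\downarrow1$, the uncoordinated maximum tends to $0$, while the coordinated maximum tends to $(1-1/N)^2$.

\subsection{Effect of Oscillating Batteries}\label{sec:osc}
Call a balanced measure {\em frozen} if its profile is almost surely constant. The schedules above use only frozen measures. One might hope that mixtures of these always fill $\RC$, which would make the problem finite dimensional. They do not.

Take $N_1=N_2=1$, $c=(2,1)$, $e=(1/2,1)$ and $\mu=(1,3)$. Write $X_k=x_{k,1}$ and $\Sigma=2X_1+X_2$. If tier 1 carries a share $\theta$ of the load, then
\[
\dot X_1=1-X_1-2\theta,\qquad \dot X_2=3(\theta-X_2).
\]
A frozen measure with $\av{p_1}=\theta$ has $\Sigma=2-3\theta$. Since $s\le\Sigma$, it satisfies $\rho_1\le\theta(2-3\theta)/2\le1/6$. The same bound $1/6$ holds for mixtures.

Now let $\theta(t)=1/3+\delta\cos3t$ with $\delta>0$ small, and let $X(t)$ be the periodic solution, which is close to $(1/3,1/3)$. At time $t$, give mass $\theta\Sigma/(2X_1)\approx1/2$ to the configuration with all nonempty BSs ON. Give the remaining mass to the one with only the nonempty BSs of tier 2 ON. Tier 1 then has mean share $\theta(t)$, so averaging over a period yields a balanced measure. The time covariances of $\theta$ with $X_1$ and $X_2$ are $-\delta^2/10$ and $\delta^2/4$. Hence $\rho_1$, the time average of $\theta\Sigma/2$, equals
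\[
\frac16+\frac12\Big(-\frac{\delta^2}5+\frac{\delta^2}4\Big)=\frac16+\frac{\delta^2}{40}>\frac16 .
\]

\section{Conclusions}
We have extended the availability region of~\cite{Dhi} to coordinated strategies. The region has an exact dual description for all parameters. It is given by $K$ explicit inequalities precisely under the self-sufficiency conditions of Theorem~\ref{thm:closed}, and it is always within the optimal factor $(1-1/N)^2$ of its large-battery limit. For two or more tiers, coordination is useless only when each tier could carry the whole load with a margin of $1/N_k$.

Some questions remain. Outside the self-sufficient range we have no finite-battery closed form, even for a single tier with $1<\gamma<1+1/N$. Our constructions approach the boundary by fast cycles and sparse ON sets, so switching costs and thermal noise would matter in practice. Finally, strategies that exploit BS positions require a load model that tracks individual cell sizes.

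\appendix

\subsection{Proof that 3) implies 4) in Theorem~\ref{thm:exact}}\label{app:periodic}
We use the superposition principle~\cite[Theorem 8.2.1]{AGS} in the following form. Let $v$ be a bounded Borel vector field on $\mathbb{R}^d$, and let $m$ be a probability measure with $\int\nabla V\cdot v\,dm=0$ for all smooth compactly supported $V$. Then for each $L$ there is a random absolutely continuous curve on $[0,L]$ that solves $\dot x=v(x)$ almost everywhere and has law $m$ at every time.

Profiles are written in tail coordinates. There $F(x,p)=Ax-Mp+F_0$, where $A$ is triangular with diagonal entries $-\mu_k$. Consequently, for a bounded periodic input $v(t)$, the periodic solution of $\dot\xi=A\xi+v$ is $O(\sup|v|)$. All implied constants depend only on the network parameters. Fix a large integer $1/\eta$ and put $L=\eta^{-3}$.

{\em Step 1: a periodic curve away from the boundary.} Let $m$ be the law of the profile under the balanced measure. Let $\bar p(x)$ and $\bar U(x)$ be the conditional means of $p$ and $U$ given $x$. Apply the superposition principle to $v(x)=F(x,\bar p(x))$. The resulting curves stay in the set of profiles, and the expected time average of $\bar U$ along them is $\rho$.

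By the law of large numbers, some finite list of these curves has overall average within $\eta$ of $\rho$. Concatenate them and repeat periodically. This gives $x(t)$, with jumps only at multiples of $L$. Using~\eqref{eq:interior}, define
\[
\beta(t)=\min\{1-\eta,\ \eta^2\,{\rm dist}(t,L\mathbb{Z})\},\qquad
x^*=(1-\beta)x^\circ+\beta x,\qquad
p^*=(1-\beta)p^\circ+\beta\bar p(x).
\]
The curve $x^*$ is continuous and periodic. Since $F$ is affine and $F(x^\circ,p^\circ)=0$, it satisfies $\dot x^*=F(x^*,p^*)+O(\eta^2)$.

{\em Step 2: an ordinary control.} Cut time into slots of length $\eta^2$. In a slot $I$, let $\beta_I$ be the initial value of $\beta$. By Carath\'eodory's theorem, the slot average of $(\bar p(x(t)),\bar U(x(t)))$ is a finite convex combination of the values of $(p,U)$ at configurations $(x(t'),p,s)$ with $t'\in I$.

Devote a fraction $\beta_I$ of the slot to these, in the corresponding proportions, using shares $p$ and total weight $\beta_Is+\eta^2$. In the rest of the slot, use shares $p^\circ$ and total weight $\eta^2$. This defines periodic, piecewise constant functions $\tilde p$ and $\tilde s>0$. Put $\tilde u_{k,n}=\tilde s\tilde p_{k,n}/c_k$.

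The slot averages of $\tilde p-p^*$ are $O(\eta^2)$. Hence $\tilde p-p^*=\dot\zeta+O(\eta^2)$ for a periodic function $\zeta=O(\eta^2)$. Let $\tilde x$ be the periodic solution of $\dot{\tilde x}=F(\tilde x,\tilde p)$. Then $\xi=\tilde x-x^*+M\zeta$ solves $\dot\xi=A\xi+O(\eta^2)$, so $\tilde x=x^*+O(\eta^2)$.

{\em Step 3: feasibility and availability.} Within a slot, $x$ and $\beta$ vary by $O(\eta^2)$. Therefore
\[
\tilde x_{k,n}\ge\beta x_{k,n}+\eta x^\circ_{k,n}-O(\eta^2)\quad(n\ge0),\qquad
\tilde u_{k,n}\le\beta x_{k,n}+O(\eta^2)\quad(n\ge1).
\]
All entries of $x^\circ$ are positive, so $(\tilde x,\tilde u)$ is a strategy for small $\eta$. Its mean ON vector in slot $I$ is $\beta_I^2$ times the slot average of $\bar U$, up to $O(\eta^2)$. Also $\beta=1-\eta$ except for a fraction $O(\eta)$ of the time. Its availability is thus $\rho+O(\eta)$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}
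Let $W_n=\sum_{m\ge n}u_m$, so that $W_n\le T_n$, $W_1=U$ and $W_{N+1}=0$. Set $T_0=1$ and $T_{N+1}=0$.

For $q=1$, we have
\[
\sum_nT_nu_n\ge\sum_nW_nu_n=\frac12\Big(U^2+\sum_nu_n^2\Big)\ge\frac{U^2}{2\kappa}.
\]
Equality with $U>0$ forces $u_n=U/N$ for all $n$, and then $T_1=W_1$. Likewise,
\[
\sum_{n=1}^NT_nx_{n-1}=\frac12\Big(1-\sum_{n=0}^Nx_n^2\Big)\le\frac\kappa2=\Psi(\kappa),
\]
with equality only for the uniform profile.

Now let $q>1$. Put $Z_n=1-\epsilon W_n$. Then $\epsilon^2\phi(W_n)u_n=Z_{n+1}/Z_n-1-\epsilon u_n$. The $N$ ratios have product $1/(1-\epsilon U)$. Since $\phi$ is increasing, the arithmetic-geometric mean inequality gives~\eqref{eq:spend}.

Next put $Z_n=1-\epsilon T_n$ instead. For $1\le n\le N+1$,
\[
\epsilon^2\phi(T_n)x_{n-1}=1-Z_{n-1}/Z_n-\epsilon x_{n-1},
\]
and the term $n=N+1$ is zero. The $N+1$ ratios have product $1-\epsilon=q^{-(N+1)}$. The same inequality gives
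\[
\epsilon^2\sum_{n=1}^N\phi(T_n)x_{n-1}\le(N+1)(1-1/q)-\epsilon=\frac{N(q-1)-1+q^{-N}}q .
\]
Because $1-\epsilon f(q)=q^{-N}$, the numerator equals $\epsilon^2\Psi(f(q))$. This proves~\eqref{eq:harvest}. Equality forces every ratio to be $1/q$, so $x_n=(Z_{n+1}-Z_n)/\epsilon$ is proportional to $q^n$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:duty}}\label{app:duty}
Since $a_k\le f_k(q_k)$, we have $\sigma_k\ge e_k\ell_k(q_k)\ge e_ka_k/q_k\ge y_k$. Also $\sum_ky_k=\sum_i\tau_i\le1\le\sum_k\sigma_k$. We can therefore choose $\theta_k\in[0,1]$ with
\[
y_k\le e_k\theta_k\le\sigma_k,\qquad\sum_ke_k\theta_k=1 .
\]

We construct a single profile, one tier at a time, dropping the index $k$ where no confusion arises. If $y=0$, put $x_{N-1}=\theta$ and $x_N=1-\theta$. If $y>0$, the function $a\mapsto(1-a)H_{N-1}(ea/y)-\theta$ is nonnegative at $a=a_k$ and negative at $a=1$. Let $a\in[a_k,1)$ be a zero, put $r=ea/y$, and define
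\[
x_n=\frac{\theta r^n}{H_{N-1}(r)}\quad(n<N),\qquad x_N=1-\theta .
\]
Then $T_1=1-x_0=a$.

For each $i$, give mass $\tau_i$ to the configuration with this profile and ON fractions $u_{k,n}=U_k^ix_{k,n}/a\le x_{k,n}$. Here $u_{k,n}=0$ if $y_k=0$. For each $k$, give mass $e_k\theta_k-y_k$ to the configuration with this profile, $s=0$ and $p_{k,N_k}=1$. The masses sum to one, and $\av U=\sum_i\tau_iU^i$.

For $1\le n<N$ and $y>0$, we have $\av{p_n}=yx_n/a=ex_n/r=ex_{n-1}$. When $y=0$, both $\av{p_n}$ and $x_{n-1}$ vanish for these $n$. In either case $\sum_{n=1}^N\av{p_n}=e\theta=e\sum_{n=1}^Nx_{n-1}$, so $\av{p_N}=ex_{N-1}$ as well. Thus $\av F=0$. Since the profile is constant, the measure is balanced, and Theorem~\ref{thm:exact} completes the proof. \hfill$\blacksquare$

\end{document}
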